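\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\vac}{|0\rangle}

\title{1-super-transitive quantum subgroups in type A via weight one Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
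We give a short proof of the classification, due to Edie-Michell and Katumba, of the 1-super-transitive \'etale algebras in $\cC(\fsl_N,k)$. Such an algebra has a summand of conformal weight exactly one, and we identify the resulting weight one Lie algebra by comparing Casimir eigenvalues. The proof uses no skein theory, no computer calculation, and no earlier classification of \'etale algebras or of conformal embeddings. It applies to all $N,k\geq 2$, including the two pairs $(8,10)$ and $(10,8)$ left out of the original theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cC(\fsl_N,k)$ be the modular category of integrable level $k$ modules of $\widehat{\fsl_N}$, and let $\square$ be the object given by the vector representation. The connected \'etale algebras in this category are known as \textit{quantum subgroups}. For a fixed small rank they can be classified using level bounds \cite{Sch,Gan}. To obtain results which are uniform in the rank, Edie-Michell and Katumba imported the notion of super-transitivity from subfactor theory. We only need the first case of their definition. Here $\cF_A$ is the free module functor.

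\begin{defn}[{\cite[Definition 1.1]{EMK}}]\label{def:st}
An \'etale algebra $A$ in $\cC=\cC(\fsl_N,k)$ is \textit{1-super-transitive} if
\[ \dim\End_{\cC_A}(\cF_A(\square))=\dim\End_{\cC}(\square)\quad\text{and}\quad \dim\End_{\cC_A}(\cF_A(\square^{\otimes 2}))>\dim\End_{\cC}(\square^{\otimes 2}). \]
\end{defn}

The examples come from the actions of $\fsl_N$ on $\bigwedge^2\mathbb{C}^N$, on itself, and on $S^2\mathbb{C}^N$. These induce conformal embeddings of vertex operator algebras
\begin{equation}\label{eq:three}
\begin{aligned}
\cV(\fsl_N,N-2)&\subseteq \cV(\fsl_{N(N-1)/2},1),\\
\cV(\fsl_N,N)&\subseteq \cV(\fso_{N^2-1},1),\\
\cV(\fsl_N,N+2)&\subseteq \cV(\fsl_{N(N+1)/2},1).
\end{aligned}
\end{equation}
We write $A_\fg$ for the \'etale algebra of a conformal embedding $\cV(\fsl_N,k)\subseteq\cV(\fg,1)$. An \'etale algebra $A\supseteq A_\fg$ may be viewed as an algebra in the category $\cC^0_{A_\fg}$ of local modules \cite[Section 3.6]{DMNO}. It is a \textit{simple current extension} of $A_\fg$ if it is a direct sum of invertible objects of that category.

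The purpose of this paper is to give a short proof of the following theorem. For $(N,k)\notin\{(8,10),(10,8)\}$ it is \cite[Theorem 1.5]{EMK}.

\begin{thm}\label{thm:main}
Let $N,k\geq 2$. Every 1-super-transitive \'etale algebra $A\in\cC(\fsl_N,k)$ is a simple current extension of one of the following:
\begin{enumerate}[(i)]
\item $A_{\fsl_{N(N-1)/2}}$, with $k=N-2$;
\item $A_{\fso_{N^2-1}}$, with $k=N$;
\item $A_{\fsl_{N(N+1)/2}}$, with $k=N+2$.
\end{enumerate}
\end{thm}

The restriction on $k$ is Lemma~\ref{lem:levels}. The three levels are then treated in Theorems~\ref{thm:N}, \ref{thm:minus}, and~\ref{thm:plus}.

The proof in \cite{EMK} determines the possible fusion graphs of $\cC_A$ to depth three. It then finds relations in endomorphism algebras of dimensions 24 and 15 with the help of a computer, and matches them with skein presentations, one of which is taken from \cite{EMS}. Small $N$ and $k$ are handled by Gannon's low rank classification. We keep only the first step of that proof, which finds a summand of $\square^{\otimes2}\otimes(\square^*)^{\otimes 2}$ inside $A$ and uses that its conformal weight is an integer. Our starting point is that this integer equals one. The summand therefore enlarges the weight one Lie algebra of the vertex operator algebra attached to $A$, and it is enough to recognise this finite dimensional Lie algebra.

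\begin{rmk}
Several of the ideas below have earlier sources. Passing from a summand of conformal weight one to an extension of Lie type is the idea behind \cite[Proposition 3.3]{Gan}. In the generality of strongly rational vertex operator algebras, reductivity and integrability of the weight one Lie algebra are theorems of Dong and Mason \cite{DM1,DM2}. The reduction to level one and the comparison of central charges are familiar from the classification of conformal embeddings \cite{SW,BB}. We do not invoke any of these results, since the cases we need have short direct proofs. Our main outside input is the general correspondence between commutative algebras and extensions of vertex operator algebras \cite{KO,HKL}, which is already needed to define the algebras $A_\fg$.
\end{rmk}

The paper is organised as follows.

In Section~\ref{sec:pre} we state the standard facts that we use, and list the representations of $\fsl_N$ with small Casimir eigenvalue.

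In Section~\ref{sec:ini} we show that the weight one Lie algebra $\fg$ of a 1-super-transitive algebra is simple, has level one, and is of classical type. We also compute how the Casimir element of $\fsl_N$ acts on the defining representation of $\fg$.

In Sections~\ref{sec:N} and~\ref{sec:pm} we read off this defining representation, first for $k=N$ and then for $k=N\pm2$.

\section{Preliminaries}\label{sec:pre}

Our references are \cite{KO,DMNO} for \'etale algebras, and \cite{Kac,FZ,LL} for affine Lie algebras and their vertex operator algebras. Throughout we fix $N,k\geq2$ and write
\[ \fk=\fsl_N,\qquad \kappa=N+k,\qquad \cC=\cC(\fk,k). \]

\subsection{Casimir Eigenvalues}

Let $\epsilon_1,\dots,\epsilon_N$ be the weights of $\mathbb{C}^N$, let $\Lambda_1,\dots,\Lambda_{N-1}$ be the fundamental weights of $\fk$, and let $\vartheta=\epsilon_1-\epsilon_N=\Lambda_1+\Lambda_{N-1}$ be the highest root. We write $E_\mu$ for the irreducible $\fk$-module with dominant integral highest weight $\mu$. Note that $\mu$ is a sum of exactly $\langle\mu,\vartheta\rangle$ fundamental weights.

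Fix a basis $\{t^a\}$ of $\fk$ consisting of Hermitian matrices which are orthonormal for the trace form. The Casimir element $\Omega=\sum_a t^at^a$ acts on $E_\mu$ by $Q(\mu):=\langle\mu,\mu+2\rho\rangle$, where $\rho=\sum_i\Lambda_i$. For $i\leq j$ we have
\begin{equation}\label{eq:Q}
Q(\Lambda_i)=\frac{i(N-i)(N+1)}{N},\qquad \langle\Lambda_i,\Lambda_j\rangle=\frac{i(N-j)}{N},\qquad Q(\mu+\nu)=Q(\mu)+Q(\nu)+2\langle\mu,\nu\rangle .
\end{equation}

\begin{lem}\label{lem:small}
Let $\mu$ be dominant integral, with $\langle\mu,\vartheta\rangle\geq2$ and $Q(\mu)\leq 2N+2$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\mu=\vartheta$ and $Q(\mu)=2N$;
\item $\mu\in\{2\Lambda_1,2\Lambda_{N-1}\}$ and $Q(\mu)=2N+2-4/N$;
\item $N=4$, $\mu\in\{\Lambda_1+\Lambda_2,\Lambda_2+\Lambda_3\}$, and $Q(\mu)=39/4$.
\end{enumerate}
In particular $2N\leq Q(\mu)<2N+2$. The listed values of $Q(\mu)$ are distinct, except when $N=2$, where (a) and (b) describe the same weight.
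\end{lem}
\begin{proof}
Put $m=\langle\mu,\vartheta\rangle$. By \eqref{eq:Q},
\[ Q(\mu)\geq m\left(N-\frac1N\right)+\frac{m(m-1)}{N}=mN+\frac{m(m-2)}{N}. \]
For $m\geq3$ this is greater than $3N\geq 2N+2$. Hence $\mu=\Lambda_i+\Lambda_j$ with $i\leq j$. If $i,j\in\{1,N-1\}$ we get (a) or (b). Otherwise $N\geq4$ and $i(N-j)\geq2$, so
\[ Q(\mu)\geq Q(\Lambda_1)+Q(\Lambda_2)+\frac4N=3N-2-\frac1N. \]
This forces $N=4$. Then $Q(2\Lambda_2)=12$ is too large, and we are left with (c).
\end{proof}

\subsection{Affine Vertex Operator Algebras}\label{sub:affine}

Let $\fg$ be a simple Lie algebra, with its invariant form normalised so that long roots have squared length 2. For a positive integer $\ell$, the simple vertex operator algebra $\cV(\fg,\ell)$ is the quotient of the universal affine vertex algebra of level $\ell$ by the ideal generated by $(e_{-1})^{\ell+1}\vac$. Here $e$ is a highest root vector and $\vac$ is the vacuum \cite[Section 6.6]{LL}. The conformal vector is given by the Sugawara construction, and the central charge is $\ell\dim\fg/(\ell+h^\vee)$. The category of $\cV(\fg,\ell)$-modules is the pseudo-unitary modular category $\cC(\fg,\ell)$, with twist $e^{2\pi iL_0}$.

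The simple objects of $\cC$ are the modules $V_\lambda$ with $\lambda$ dominant integral and $\langle\lambda,\vartheta\rangle\leq k$. The lowest $L_0$-eigenspace of $V_\lambda$ is $E_\lambda$, and the eigenvalue there is the \textit{conformal weight} $Q(\lambda)/(2\kappa)$. The simple summands of $\square\otimes V_\lambda$ have the form $V_{\lambda+\epsilon_i}$, and those of $\square^*\otimes V_\lambda$ have the form $V_{\lambda-\epsilon_i}$.

On any object of $\cC$, with $\fk$ acting by zero modes, the Sugawara formula reads
\begin{equation}\label{eq:sug}
2\kappa L_0=\Omega+2\sum_{m\geq1}\sum_a t^a_{-m}t^a_m .
\end{equation}
Integrable highest weight modules are unitary, with $t^a_{-m}$ adjoint to $t^a_m$ \cite[Theorem 11.7]{Kac}. So the double sum is a positive semidefinite operator, and
\begin{equation}\label{eq:bound}
\text{on the eigenspace $L_0=d$, every eigenvalue of $\Omega$ is at most $2\kappa d$.}
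\end{equation}

We also need the standard level one data. If $\fg$ is classical, its defining representation is the lowest $L_0$-eigenspace of a simple object of $\cC(\fg,1)$. The following table gives the conformal weight $h$ of that object, along with the central charge $c$ of $\cV(\fg,1)$. Every simple Lie algebra appears.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|ccccc}
\fg & \fsl_n\ (n\geq2) & \fso_n\ (n\geq5) & \fsp_{2n}\ (n\geq3) & \mathfrak{g}_2 & \mathfrak{f}_4 & \mathfrak{e}_6 & \mathfrak{e}_7 & \mathfrak{e}_8\\\hline
c & n-1 & \frac n2 & 2n-3+\frac{6}{n+2} & \frac{14}{5} & \frac{26}{5} & 6&7&8\\
2h & 1-\frac1n & 1 & \frac{2n+1}{2n+4} & & & & &
\end{array}
\end{equation}
All simple objects of $\cC(\fsl_n,1)$ and $\cC(\fso_n,1)$ are invertible, apart from the spinor module of $\fso_n$ for odd $n$, which has conformal weight $n/16$.

\subsection{Vertex Operator Algebras from \'Etale Algebras}\label{sub:voa}

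We use the following general results.

\begin{enumerate}[(F1)]
\item A connected \'etale algebra in a pseudo-unitary braided fusion category has trivial twist. This result of Ostrik is \cite[Lemma 2.2.4]{Sch}.

\item Connected commutative algebras $A\in\cC$ with trivial twist are the same as vertex operator algebras $W\supseteq\cV(\fk,k)$ with the same conformal vector and with $W_0=\mathbb{C}\vac$ \cite[Theorem 3.2]{HKL}. Here $W=A$ as a $\cV(\fk,k)$-module, and $W_d$ denotes the eigenspace $L_0=d$. The braided tensor category of $W$-modules is $\cC_A^0$, by \cite[Theorem 3.4]{HKL} and \cite{CKM}. If $A$ is \'etale then it is the unit of the fusion category $\cC_A$, and so $W$ is simple.

\item Let $W=\bigoplus_{d\geq0}W_d$ be a vertex operator algebra with $W_0=\mathbb{C}\vac$. The formulas $[x,y]=x_0y$ and $(x,y)\vac=x_1y$ make $W_1$ a Lie algebra with a symmetric invariant form, and
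\[ [x_m,y_n]=[x,y]_{m+n}+m(x,y)\delta_{m+n,0}\qquad (x,y\in W_1). \]
If $W$ is simple and $L_1W_1=0$, then this form is non-degenerate. This follows from the description of the invariant bilinear forms on $W$ in \cite[Theorem 3.1]{Li}.
\end{enumerate}

The last step of the classification is the same at all three levels, so we record it here.

\begin{lem}\label{lem:sc}
Let $A\in\cC$ be a connected \'etale algebra with vertex operator algebra $W$. Suppose that $\cV(\fk,k)\subseteq\cV(\fg,1)\subseteq W$ with a common conformal vector, where $\fg$ is $\fsl_n$, or $\fso_n$ with $n\geq5$. Then $A$ is a simple current extension of $A_\fg$.
\end{lem}
\begin{proof}
By (F2) we have $A_\fg\subseteq A$, and the equivalence $\cC^0_{A_\fg}\simeq\cC(\fg,1)$ takes $A$ to $W$. The simple summands of $W$ in $\cC(\fg,1)$ have integer conformal weight. As $n/16$ is not an integer for odd $n$, they are all invertible.
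\end{proof}

\section{Initial Lie Algebra Structure}\label{sec:ini}

For the rest of the paper $A\in\cC$ is a 1-super-transitive \'etale algebra. The goal of this section is to produce a conformal embedding, of classical type, inside $A$. We begin with the twist argument of \cite[Proposition 3.4]{EMK}, arranged so that it covers all $N,k\geq2$ and records the conformal weight.

\begin{lem}\label{lem:levels}
The algebra $A$ is connected, and has a summand $V_\lambda$ with $Q(\lambda)=2\kappa$, that is, of conformal weight one. We have $k\in\{N-2,N,N+2\}$, and if $k\geq N$ then $\langle\lambda,\vartheta\rangle\geq3$.
\end{lem}
\begin{proof}
By adjunction and rigidity, $\dim\End_{\cC_A}(\cF_A(X))=\dim\Hom_\cC(X\otimes X^*\to A)$ for all $X\in\cC$. The unit occurs in $X\otimes X^*$ with multiplicity $\dim\End_\cC(X)$. So the first condition of Definition~\ref{def:st} shows that $A$ is connected. The second then shows that $A$ shares a summand $V_\lambda$, with $\lambda\neq0$, with $\square^{\otimes2}\otimes(\square^*)^{\otimes2}$.

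The weight $\lambda$ is dominant and of the form $\epsilon_a+\epsilon_b-\epsilon_{a'}-\epsilon_{b'}$. When $\lambda=\sum\lambda_i\epsilon_i$ with $\sum\lambda_i=0$ we have $Q(\lambda)=\sum_i\lambda_i(\lambda_i+N+1-2i)$. The possibilities are thus among the following, where the strings of zeros may be empty.
\[
\begin{array}{c|cc}
(\lambda_1,\dots,\lambda_N) & Q(\lambda) & \langle\lambda,\vartheta\rangle\\\hline
(1,0,\dots,0,-1) & 2N & 2\\
(1,1,0,\dots,0,-1,-1) & 4N-4 & 2\\
(2,0,\dots,0,-1,-1)\ \text{ or }\ (1,1,0,\dots,0,-2) & 4N & 3\\
(2,0,\dots,0,-2) & 4N+4 & 4
\end{array}
\]
By (F1), $Q(\lambda)$ is an integer multiple of $2\kappa$. Since $0<Q(\lambda)\leq4N+4<4\kappa$, we get $Q(\lambda)=2\kappa$. The four rows now give $k=0$, $N-2$, $N$, and $N+2$ respectively, and the first is excluded.
\end{proof}

Let $W$ be the simple vertex operator algebra attached to $A$ by (F1) and (F2), and put $\fg:=W_1$. As a module $W=\cV(\fk,k)\oplus M$, where $M$ is a sum of simple objects with positive integer conformal weights. Thus
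\[ \fg=\fk\oplus\fp, \]
where $\fp$ is the sum of the lowest eigenspaces of the summands of conformal weight one. The Casimir element $\Omega$ acts by $2N$ on $\fk$ and by $2\kappa$ on $\fp$, and $E_\lambda\subseteq\fp$ by Lemma~\ref{lem:levels}. We have $L_1\fk=0$, and $L_1\fp\subseteq M\cap W_0=0$. So by (F3) the invariant form $(\cdot,\cdot)$ on $\fg$ is non-degenerate.

\begin{lem}\label{lem:simple}
The Lie algebra $\fg$ is simple.
\end{lem}
\begin{proof}
The operator $\Omega=\sum_a(\operatorname{ad}t^a)^2$ on $\fg$ is invertible, is self-adjoint for $(\cdot,\cdot)$, and has eigenspaces $\fk$ and $\fp$. In particular $\fk\perp\fp$. Let $I$ be an ideal of $\fg$. If $\fk\subseteq I$, then $I\supseteq\Omega\fg=\fg$. Otherwise $I\cap\fk=0$ as $\fk$ is simple, and so $I\subseteq\fp$ as $I$ is stable under $\Omega$. The ideal $I^\perp$ then contains $\fk$, so it is all of $\fg$ by the first case. Hence $I=0$.
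\end{proof}

\begin{prop}\label{prop:levelone}
The vertex subalgebra of $W$ generated by $\fg$ is $\cV(\fg,1)$, and the three algebras
\[ \cV(\fk,k)\subseteq\cV(\fg,1)\subseteq W \]
have the same conformal vector.
\end{prop}
\begin{proof}
Let $x$ be a highest weight vector of $E_\lambda\subseteq\fp$. If $x_{-1}x\in W_2$ were non-zero, it would be a highest weight vector for $\fk$ of weight $2\lambda$. As
\[ Q(2\lambda)=2Q(\lambda)+2\langle\lambda,\lambda\rangle>4\kappa, \]
this would contradict \eqref{eq:bound}. So the Zariski closed cone $Z=\{y\in\fg: y_{-1}y=0\}$ is non-zero. Zero modes are derivations of $W$, so $Z$ is stable under the adjoint group of $\fg$. By Borel's fixed point theorem, some line in $Z$ is fixed by a Borel subgroup. As $\fg$ is simple, this line is spanned by a highest root vector $e$. Thus $e_{-1}e=0$.

The form $(\cdot,\cdot)$ is $\ell$ times the normalised form of $\fg$, for some $\ell\in\mathbb{C}$. Complete $e$ to an $\fsl_2$-triple $e,H,f$, so that $(e,f)=\ell$. By (F3),
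\[ 0=f_1e_{-1}e=(\ell-H_0)e+e_{-1}f_1e=(\ell-2)e+\ell e. \]
Hence $\ell=1$. The subalgebra generated by $\fg$ is therefore a non-zero quotient of the universal affine vertex algebra of level one in which $(e_{-1})^2\vac=0$. So it is $\cV(\fg,1)$. It contains $\cV(\fk,k)$, which is generated by $\fk$.

Let $\omega$ be the Sugawara vector of $\fk$, which is the conformal vector of $W$. Let $\omega'$ be the Sugawara vector of $\fg$, with modes $L'_m$. Every $y\in\fg$ is primary of weight one for both (for $\omega$ because $L_1\fg=0$). Thus $[L_{-2},y_n]=-ny_{n-2}=[L'_{-2},y_n]$. It follows that $\omega-\omega'=(L_{-2}-L'_{-2})\vac$ is killed by all $y_n$ with $n\geq0$, and hence by $L'_0$, by the Sugawara formula for $\fg$. But $\omega-\omega'$ is a combination of vectors $y_{-1}z_{-1}\vac$ with $y,z\in\fg$, on which $L'_0$ acts by 2. So $\omega=\omega'$.
\end{proof}

In particular $\cV(\fg,1)$ has central charge $c=k(N^2-1)/\kappa$. Explicitly,
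\begin{equation}\label{eq:c}
c=\frac{N^2-1}{2}\quad\text{if }k=N,\qquad\text{and}\qquad c=\frac{N(N\pm1)}{2}-1\quad\text{if }k=N\pm2 .
\end{equation}
So $2c$ is an integer. Moreover $c\notin\{6,7,8\}$, since $13,15,17$ are not squares and $7,8,9$ are not triangular numbers. By \eqref{eq:table}, the Lie algebra $\fg$ is classical. We fix an identification of $\fg$ with one of the classical entries of \eqref{eq:table}, and write $U$ for the defining representation and $h$ for its conformal weight. It remains to determine $U$ as a $\fk$-module, and the following lemma is all that we need for this.

\begin{lem}\label{lem:U}
Every irreducible $\fk$-submodule $E_\mu\subseteq U$ satisfies $Q(\mu)=2h\kappa$, so that $0<Q(\mu)\leq\kappa$. If $k\geq N$, then at least one of them has $\langle\mu,\vartheta\rangle\geq2$. If $k=N-2$, then every such $\mu$ is a fundamental weight.
\end{lem}
\begin{proof}
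The space $U$ is the lowest eigenspace of a $\cV(\fg,1)$-module, so it is killed by all positive modes. By Proposition~\ref{prop:levelone}, the operator $L_0$ of \eqref{eq:sug} acts on it by $h$. Hence $\Omega$ acts on $U$ by $2h\kappa$, and $0<2h\leq1$ by \eqref{eq:table}.

Suppose $k\geq N$. As $E_\lambda\subseteq\fg\subseteq U\otimes U^*$, the weight $\lambda$ is a difference of two weights of $U$. Any weight $\nu$ of $E_\mu$ has $|\langle\nu,\vartheta\rangle|\leq\langle\mu,\vartheta\rangle$. Since $\langle\lambda,\vartheta\rangle\geq3$, some $E_\mu\subseteq U$ has $\langle\mu,\vartheta\rangle\geq2$.

Suppose $k=N-2$. Then $0<Q(\mu)<2N$, and Lemma~\ref{lem:small} gives $\langle\mu,\vartheta\rangle=1$.
\end{proof}

The embedding $\cV(\fk,k)\subseteq\cV(\fg,1)$ is determined by the inclusion $\fk\subseteq\fg$. So once this inclusion is identified with one of the three that define \eqref{eq:three}, Theorem~\ref{thm:main} follows from Proposition~\ref{prop:levelone} and Lemma~\ref{lem:sc}.

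\section{The case of \texorpdfstring{$k=N$}{k=N}}\label{sec:N}

At this level the upper bound of Lemma~\ref{lem:U} meets the lower bound of Lemma~\ref{lem:small}.

\begin{thm}\label{thm:N}
If $k=N$, then $\fk\subseteq\fg$ is the adjoint embedding $\fsl_N\subseteq\fso_{N^2-1}$. Consequently $A$ is a simple current extension of $A_{\fso_{N^2-1}}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:U} there is $E_\mu\subseteq U$ with $\langle\mu,\vartheta\rangle\geq2$ and $Q(\mu)=2h\cdot 2N\leq2N$. Lemma~\ref{lem:small} gives $\mu=\vartheta$ and $2h=1$. By \eqref{eq:table} and \eqref{eq:c} we have $\fg=\fso(U)$ and $\dim U=2c=N^2-1$. Hence $U=E_\vartheta$ is the adjoint representation. Its invariant bilinear form is unique up to a scalar, so $\fk\subseteq\fso(U)$ is the adjoint embedding. Now apply Lemma~\ref{lem:sc}.
\end{proof}

\section{The case of \texorpdfstring{$k=N\pm2$}{k=N+-2}}\label{sec:pm}

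We first determine $\fg$ as an abstract Lie algebra, for both signs at once.

\begin{lem}\label{lem:typeA}
If $k=N\pm2$, then $\fg=\fsl(U)$ with $\dim U=N(N\pm1)/2$, and every $E_\mu\subseteq U$ has
\[ Q(\mu)=2N\pm2-\frac4N. \]
\end{lem}
\begin{proof}
By \eqref{eq:c}, $c$ is an integer different from 6. The entry for $\fsp_{2n}$ with $n\geq3$ in \eqref{eq:table} is an integer only for $n=4$, where it is 6. So the symplectic case does not occur.

Suppose that $\fg=\fso(U)$. Then every $E_\mu\subseteq U$ has $Q(\mu)=\kappa=2N\pm2$ by Lemma~\ref{lem:U}. If $k=N+2$ we may take $\langle\mu,\vartheta\rangle\geq2$, which contradicts Lemma~\ref{lem:small}. If $k=N-2$ then $\mu=\Lambda_r$ for some $r$, and \eqref{eq:Q} gives
\[ r(N-r)(N+1)=2N(N-1). \]
Reducing modulo $N+1$ shows that $N+1$ divides 4. This is impossible, as $N=k+2\geq4$.

Hence $\fg=\fsl(U)$, and $\dim U=c+1=N(N\pm1)/2$. Finally, Lemma~\ref{lem:U} gives $Q(\mu)=\kappa-\kappa/\dim U=\kappa-4/N$.
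\end{proof}

The action of $\fg=\fsl(U)$ on $U^*$ identifies $\fg$ with $\fsl(U^*)$. It is therefore enough to determine the $\fk$-module $U$ up to duality.

\begin{thm}\label{thm:minus}
If $k=N-2$, then $\fk\subseteq\fg$ is the embedding $\fsl_N\subseteq\fsl(\bigwedge^2\mathbb{C}^N)$. Consequently $A$ is a simple current extension of $A_{\fsl_{N(N-1)/2}}$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:U} and~\ref{lem:typeA} there is $E_{\Lambda_r}\subseteq U$ with $Q(\Lambda_r)=2N-2-4/N=Q(\Lambda_2)$. So $r(N-r)=2(N-2)$, that is, $r\in\{2,N-2\}$. Thus $E_{\Lambda_r}$ is $\bigwedge^2\mathbb{C}^N$ or its dual, and it is all of $U$ by dimension. Now apply Lemma~\ref{lem:sc}.
\end{proof}

\begin{thm}\label{thm:plus}
If $k=N+2$, then $\fk\subseteq\fg$ is the embedding $\fsl_N\subseteq\fsl(S^2\mathbb{C}^N)$. Consequently $A$ is a simple current extension of $A_{\fsl_{N(N+1)/2}}$.
\end{thm}
\begin{proof}
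By Lemmas~\ref{lem:U} and~\ref{lem:typeA} there is $E_\mu\subseteq U$ with $\langle\mu,\vartheta\rangle\geq2$ and $Q(\mu)=2N+2-4/N$. By Lemma~\ref{lem:small}, $E_\mu$ is $S^2\mathbb{C}^N$ or its dual, and it is all of $U$ by dimension. Now apply Lemma~\ref{lem:sc}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
It is noted in \cite{EMK} that the excluded pair $(8,10)$ carries the sporadic algebra $A_{\fso_{70}}$, whose super-transitivity is not determined there. By Theorem~\ref{thm:plus}, a 1-super-transitive algebra in $\cC(\fsl_8,10)$ has weight one Lie algebra $\fsl_{36}$. So $A_{\fso_{70}}$ is not 1-super-transitive.
\end{rmk}

\end{document}
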